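\documentclass[12pt, reqno]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\eps}{\varepsilon}

\title{The equation $[m^c]+[p^c]=n$ for $1<c<39/35$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $[t]$ be the integral part of $t$. When $1<c<2$, a counting argument suggests that every large integer is a sum of two numbers of the form $[m^c]$. Deshouillers \cite{De} proved this for $c<\frac43$, Gritsenko \cite{Gr} for $c<\frac{55}{41}$, and Konyagin \cite{Ko} for $c<\frac32$. Much less is known about the equation
\begin{equation}\label{eq}
  [m^c]+[p^c]=n,
\end{equation}
in which $m$ is a positive integer and $p$ is a prime. Balanzario, Garaev and Zuazua \cite{BGZ} solved it for almost all $n$ when $c<\frac{17}{11}$. The first result for all large $n$ is due to Kumchev \cite{Ku}, who obtained the range $1<c<\frac{16}{15}$. Yu \cite{Yu} extended it to $1<c<\frac{11}{10}$, which appears to be the widest range in the literature. Variants with $m$ almost prime or squarefree have been treated in narrower ranges \cite{Di,PT}. We prove the following result.

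\begin{theorem}\label{th1}
  Let $1<c<\frac{39}{35}=1.1142\ldots$. For every sufficiently large integer $n$, equation \eqref{eq} has $\gg n^{2/c-1}(\log n)^{-1}$ solutions.
\end{theorem}

This lower bound has the expected order of magnitude. Following Kumchev, we convert \eqref{eq} into a question about the distribution of $(n+1-p^c)^{1/c}$ modulo one. On that question our argument gives the following.

\begin{theorem}\label{th2}
  Let $1<c<\frac54$ and $0<\theta<\frac4{35}$. If $X$ is a sufficiently large real number and $X^{-\theta}\le\delta\le\frac12$, then there are $\gg\delta X(\log X)^{-1}$ primes $p<X$ with
  \[
    \big\|(X^c-p^c)^{1/c}\big\|<\delta.
  \]
\end{theorem}

In place of Vaughan's identity we use a minorant for the primes, in the spirit of Harman's sieve \cite{Ha}. It removes the need for bilinear sums in two variables of comparable size, and leaves two kinds of sums. The first are very unbalanced bilinear sums, which we estimate by a variant of a grouping device of Heath-Brown \cite{HB}. The second involve the divisor function. We transform these by a Farey dissection and Voronoi's formula, as in Jutila's method \cite{Ju}, but we treat a whole family of phases at once. This much leads to the range $c<\frac{10}9$. The rest of the gain comes from cancellation among the stationary points that arise after the transformation (Lemmas \ref{l3} and \ref{l4}).

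Theorem \ref{th1} remains far from the conjectural range $1<c<2$, which we have not been able to reach. The number $\frac4{35}$ is forced at a single place, the last step in the proof of Lemma \ref{l5}.

\medskip

\noindent
\textbf{Notation.} We put $e(t)=\exp(2\pi it)$ and $\hat a(y)=\int a(t)e(-ty)\,dt$, and $\|t\|$ is the distance from $t$ to $\mathbb Z$. The relation $m\sim M$ means $M\le m<2M$. We write $\tau_1=1$ and $\tau_2=\tau$, the divisor function; $*$ is Dirichlet convolution. The least and greatest prime factors of $m$ are $P^-(m)$ and $P^+(m)$, with $P^+(1)=1$. A quantity is \emph{negligible} if it is $O_A(X^{-A})$ for every $A$. Implied constants may depend on $c,\theta,\eps$, on fixed smooth functions and on the order of a derivative, but those in exponents $O(\eps)$ are absolute.

\section{Proof of Theorem \ref{th1}: initial stage}\label{s2}

Throughout, $1<c<\frac54$, $0<\theta<\frac4{35}$, $\eps>0$ is sufficiently small in terms of $\theta$, and $X$ is large. Put
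\[
  \gamma=1/c,\qquad g(u)=(1-u^c)^\gamma,\qquad f(x)=Xg(x/X)=(X^c-x^c)^\gamma.
\]
For $0<u<1$ we have $g''(u)=-(c-1)u^{c-2}(1-u^c)^{\gamma-2}$ and
\begin{equation}\label{lam}
  \lambda(u):=\frac{ug'''(u)}{g''(u)}=c-2+\frac{(2c-1)u^c}{1-u^c}.
\end{equation}
The equation $-g'(u)=v$ has the solution $u=\Omega(v)^2$, where
\[
  \Omega(v)=v^\kappa(1+v^{2c\kappa})^{-\gamma/2},\qquad \kappa=\frac1{2c-2}>2.
\]
As $v\to0$, the ratio $\Omega'\Omega''''/(\Omega''\Omega''')$ tends to $(\kappa-3)/(\kappa-1)\in(-1,1)$. We may therefore fix $v_0>0$ so small that $u_0=\Omega(v_0)^2<\frac1{10}$, that $\lambda<0$ on $(0,2u_0]$, and that
\begin{equation}\label{AB}
  |A_0|<B_0,\quad\text{where}\quad A_0=\Omega'(v_0)\Omega''''(v_0),\quad B_0=\Omega''(v_0)\Omega'''(v_0).
\end{equation}
Let $\sigma_0>0$ be sufficiently small in terms of $c$ and $v_0$, and write $\mathcal V_k=[v_0-k\sigma_0,v_0+k\sigma_0]$. We fix a smooth function $w$ with $0\le w\le1$ and $\hat w(0)>0$, supported on the interval where $-g'(u)\in\mathcal V_1$. We also fix a smooth function $\psi_0$ with $0\le\psi_0\le1$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. For $0<\delta\le\frac12$, set
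\begin{equation}\label{Psi}
  \Psi_\delta(t)=\sum_{m\in\mathbb Z}\psi_0\Big(\frac{t-m}\delta\Big)=\delta\sum_{j\in\mathbb Z}\hat\psi_0(\delta j)e(jt).
\end{equation}

We shall prove that, uniformly for $X^{-\theta}\le\delta\le\frac12$,
\begin{equation}\label{lower}
  \sum_pw(p/X)\Psi_\delta(f(p))\gg\frac{\delta X}{\log X},
\end{equation}
and that, for fixed $\eta\in(0,\frac14)$ and $X\ge X_0(\eta)$,
\begin{equation}\label{upper}
  \sum_{\|p^c\|<\eta}w(p/X)\Psi_\delta(f(p))\ll\frac{\eta\delta X}{\log X},
\end{equation}
with an implied constant independent of $\eta$.

These bounds imply Theorem \ref{th1}. Indeed, take $c-1<\theta<\frac4{35}$, a small constant $\eta$, and
\[
  X=(n+1)^\gamma,\qquad \delta=\eta\gamma X^{1-c}.
\]
Then there are $\gg X^{2-c}/\log X$ primes $p$ with $w(p/X)>0$, $\|p^c\|\ge\eta$ and $|f(p)-m|<\delta$ for some integer $m$. Here $0<m<X$, so the mean value theorem gives $m^c=n+1-p^c+\xi$ with $|\xi|<\eta$. Thus
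\[
  m^c=n-[p^c]+\big(1-(p^c-[p^c])+\xi\big).
\]
The quantity in the outer parentheses lies in $(0,1)$, and \eqref{eq} follows.

We now reduce \eqref{lower} to an exponential sum estimate. Put $z=X^{6/25}$, and let $\rho$ be the characteristic function of the integers with no prime factor less than $z$. The first two terms of Linnik's identity suggest the function
\[
  \rho^-(x)=\rho(x)\big(2-\tfrac12\tau(x)\big).
\]
For $z\le x\le X$, it equals $1$ at primes and is at most $\frac12$ at squares of primes. It is non-positive elsewhere. Since $\Psi_\delta\le1$, the left side of \eqref{lower} is at least
\begin{equation}\label{minor}
  \sum_x\rho^-(x)w(x/X)\Psi_\delta(f(x))+O(X^{1/2}).
\end{equation}

An integer $x\le X$ with $\rho(x)=1$ has at most four prime factors. If it has $2$, $3$ or $4$, then $\rho^-(x)$ is at least $0$, $-2$ or $-6$, respectively. By the prime number theorem, the sum of $\rho(x)w(x/X)$ over the integers with $k$ prime factors is $(C_k+o(1))\hat w(0)X/\log X$, where $C_1=1$ and
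\[
  C_k=\frac1{k!}\int\limits_{\substack{t_1+\dots+t_k=1\\ t_1,\dots,t_k\ge0.24}}\frac{dt_1\cdots dt_{k-1}}{t_1\cdots t_k}.
\]
The integrand is largest at the vertices of the simplex, so
\[
  C_3\le\frac{0.28^2}{12\cdot0.24^2\cdot0.52}<0.22,\qquad C_4\le\frac{0.04^3}{144\cdot0.24^3\cdot0.28}<0.001.
\]
As $1-2C_3-6C_4>\frac12$, we obtain $\sum_x\rho^-(x)w(x/X)\gg X/\log X$.

Now insert \eqref{Psi} into \eqref{minor}. The term $j=0$ is $\gg\delta X/\log X$, and the terms with $|j|>X^{\theta+\eps}$ are negligible. Hence \eqref{lower} will follow from the estimate
\begin{equation}\label{key}
  \sum_{j\sim J}\bigg|\sum_x\rho(x)\tau_k(x)w(x/X)e(jf(x))\bigg|\ll X^{1-\eps}
  \qquad(k=1,2;\ 1\le J\le X^{\theta+\eps}).
\end{equation}

\section{Bounds on exponential sums}\label{s3}

We use repeated integration by parts in the following form. Suppose that $a$ is smooth, is supported on an interval of length $\ll X$, and satisfies $a^{(l)}\ll U^{-l}$ for $l\ge0$. Suppose also that $|\psi'|\gg\Lambda$ and $\psi^{(l)}\ll\Lambda U^{1-l}$ ($l\ge2$) on the support of $a$. Then
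\begin{equation}\label{ibp}
  \int a(x)e(\psi(x))\,dx\ll_AX(\Lambda U)^{-A}.
\end{equation}

The first lemma is a second-derivative test that allows the second derivative to vanish; compare \cite[Lemma 3]{Ku}.

\begin{lemma}\label{l1}
  Let $X^{1/2}\le Y\le X$ and $Y\ll G\ll Y^{3/2}$. Let $\psi$ be a smooth real function on an interval $I$ of length $\ll Y$, with
  \begin{equation}\label{hyp}
    \psi^{(l)}\ll GY^{-l}\quad(l\ge1),\qquad |\psi''|+Y|\psi'''|\gg GY^{-2}.
  \end{equation}
  Let $a_k$ $(k\in\mathbb Z)$ be smooth functions supported in $I$, with $a_k^{(l)}\ll(G^{1/2}/Y)^l$ for $l\ge0$, uniformly in $k$. Then
  \[
    \sum_{k\in\mathbb Z}\bigg|\int a_k(x)e(\psi(x)-kx)\,dx\bigg|\ll X^\eps\big(G^{1/2}+YG^{-1/4}\big).
  \]
  In particular, by Poisson summation, the same bound holds for $\sum_{x\in\mathbb Z}a_0(x)e(\psi(x))$.
\end{lemma}

\begin{proof}
  Put $\xi=X^\eps G^{1/2}/Y$. By \eqref{ibp} with $U=YG^{-1/2}$, we may insert the factor $\psi_0((\psi'(x)-k)/\xi)$ into the $k$th integral at a negligible total cost. (Take $\Lambda=\xi$ if $|k|\le X^2$, and $\Lambda=|k|$ otherwise.) It remains to bound the measure of the set where $\|\psi'\|\le\xi$.

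  By \eqref{hyp}, $I$ is a union of $O(1)$ intervals, on each of which either $|\psi''|\gg GY^{-2}$ or $|\psi'''|\gg GY^{-3}$. On an interval of the first kind, the measure is $\ll(G/Y)\cdot\xi Y^2/G=\xi Y$.

  From an interval of the second kind, remove the part where $|\psi''|\le G^{3/4}Y^{-2}$. This part has length $\ll YG^{-1/4}$, and at most two intervals remain. On each of them we substitute $t=\psi'(x)$. The function $|dx/dt|$ is monotone, is at most $Y^2G^{-3/4}$, and has integral $\ll Y$. Its integral over the set $\|t\|\le\xi$ is therefore $\ll\xi(Y+Y^2G^{-3/4})$, and the lemma follows.
\end{proof}

The following notation will be used for the rest of the paper. Let
\[
  1\le J\le X^{\theta+\eps},\qquad 1\le D\le z,\qquad Y=X/D,\qquad R=JD,\qquad F=JX=RY.
\]
The index $i=(j,d)$ runs over the pairs of integers with $j\sim J$ and $d\sim D$. We put
\[
  \phi_i(x)=jf(dx),\qquad w_i(x)=w(dx/X),\qquad W(x)=\sum_ib_iw_i(x)e(\phi_i(x)),
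\]
where the $b_i$ are any complex numbers with $|b_i|\le1$. On the support of $w_i$ we have $x\asymp Y$ and $|\phi_i^{(l)}|\asymp FY^{-l}$ for $l=1,2,3$.

For $i_1\ne i_2$, the function $\psi=\phi_{i_1}-\phi_{i_2}$ satisfies \eqref{hyp} on the interval supporting $w_{i_1}w_{i_2}$, with
\begin{equation}\label{G}
  G=F\Delta,\qquad \Delta=\frac{|j_1-j_2|}J+\frac{|d_1-d_2|}D.
\end{equation}
The upper bounds follow from the mean value theorem. The lower bound follows from the relations
\begin{gather*}
  x\psi'''-\lambda(d_2x/X)\psi''=\big(\lambda(d_1x/X)-\lambda(d_2x/X)\big)\phi_{i_1}'',\\
  \psi''=(j_1-j_2)d_1^2f''(d_1x)+O\big(FY^{-2}|d_1-d_2|/D\big).
\end{gather*}
Since $\lambda'>0$ by \eqref{lam}, the first of these controls $|d_1-d_2|/D$, and the second then controls $|j_1-j_2|/J$. Note also that $Y\le G\ll F\le Y^{3/2}$.

\begin{lemma}\label{l2}
  If $JX^{6\eps}\le D\le z$ and $|a_x|\le1$, then $\sum_xa_xW(x)\ll X^{1-3\eps}$.
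\end{lemma}

\begin{proof}
  Put $L=(D/J)^{1/2}X^{-3\eps}\ge1$ and $K=L\min(L,J)$. Cover the pairs $(j,d)$ by $O(K)$ disjoint boxes with sides $J/L$ and $D/L$. Each box contains $O(R/K)$ pairs. By Cauchy's inequality,
  \[
    \bigg|\sum_xa_xW(x)\bigg|^2\ll YK\sum_{i_1,i_2}\bigg|\sum_xw_{i_1}(x)w_{i_2}(x)e\big(\phi_{i_1}(x)-\phi_{i_2}(x)\big)\bigg|,
  \]
  where $i_1$ and $i_2$ lie in the same box. The terms $i_1=i_2$ contribute $\ll L^2RY^2=X^{2-6\eps}$.

  In the other terms, $(1+|d_1-d_2|)/D\ll\Delta\ll1/L$, because $D\ge J$. For fixed $i_1$ we thus have $\sum_{i_2\ne i_1}\Delta^{-1/4}\ll L^{1/4}R/K$. By Lemma \ref{l1}, these terms contribute
  \[
    \ll X^\eps YR^2\big((F/L)^{1/2}+Y(F/L)^{-1/4}\big)\ll X^{3\eps}\big(X^{3/2}J^{11/4}D^{3/4}+X^{7/4}J^{13/8}D^{1/8}\big).
  \]
  Since $J\le X^{4/35}$ and $D\le X^{6/25}$, this is $\ll X^{1.995}$.
\end{proof}

The next lemma will be applied to a sum over stationary points.

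\begin{lemma}\label{l3}
  Let $R$ be large, $R_1,R_2\in[R,4R]$ and $|Z|\ge R^3$. Let $\Xi$ be a smooth real function on $\mathcal V_4^2$ such that $\Xi(v_1,v_2)-\Omega(v_1)\Omega(v_2)$ and each of its partial derivatives are $O(1/R)$. Let $v_k$ run over a coset of $R_k^{-1}\mathbb Z$, and suppose that $|a_k(v_k)|\le1$. Then
  \[
    T:=\sum_{v_1,v_2\in\mathcal V_2}a_1(v_1)a_2(v_2)e\big(Z\Xi(v_1,v_2)\big)\ll R^2\big(|Z|R^{-5}\big)^{1/18}.
  \]
\end{lemma}

\begin{proof}
  Put $S=(R^5/|Z|)^{1/18}\le R^{1/9}$. We must show that $T\ll R^2/S$, and we may assume that $S\ge2$. Let $\omega\ge0$ be a fixed smooth function supported in $\mathcal V_3$ and equal to $1$ on $\mathcal V_2$. Write
  \[
    \nabla_{h,h'}\Xi(v_1,v_2)=\Xi(v_1+h/R_1,v_2+h'/R_2)-\Xi(v_1,v_2).
  \]
  Cauchy's inequality in $v_1$ and the Weyl--van der Corput inequality \cite[Lemma 8.17]{IK} in $v_2$ give
  \[
    |T|^2\ll\frac{R^4}{S^2}+\frac{R^2}{S^2}\sum_{1\le h_2\le S^2}\sum_{v_2}\omega(v_2)\bigg|\sum_{v_1}\omega(v_1)e(Z\nabla_{0,h_2}\Xi)\bigg|.
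  \]
  We square and repeat the step with the variables interchanged, using shifts up to $S^4$:
  \[
    |T|^4\ll\frac{R^8}{S^4}+\frac{R^6}{S^6}\sum_{1\le h_2\le S^2}\sum_{1\le h_1\le S^4}\bigg|\sum_{v_1,v_2}\omega_1e(Z\nabla_{h_1,0}\nabla_{0,h_2}\Xi)\bigg|.
  \]
  Finally, we square and shift both variables. With $\mathbf h=(h_3,h_4)$ and $|\mathbf h|=\max(|h_3|,|h_4|)$, this gives
  \begin{equation}\label{T8}
    |T|^8\ll\frac{R^{16}}{S^8}+\frac{R^{14}}{S^{14}}\sum_{h_1,h_2}\sum_{0<|\mathbf h|\le S^4}\bigg|\sum_{v_1,v_2}\omega_2e(Z\nabla_{h_3,h_4}\nabla_{h_1,0}\nabla_{0,h_2}\Xi)\bigg|.
  \end{equation}
  The weights $\omega_1,\omega_2$ are products of translates of $\omega(v_1)$ and $\omega(v_2)$. They are supported in $\mathcal V_3^2$ and have bounded derivatives.

  Put $t_1=h_3/R_1$ and $t_2=h_4/R_2$. The triple difference in \eqref{T8} is $h_1h_2/(R_1R_2)$ times an average of translates, by $O(S^4/R)$, of $(t_1\partial_1+t_2\partial_2)\partial_1\partial_2\Xi$. If $\Xi$ is replaced by $\Omega(v_1)\Omega(v_2)$, the Hessian determinant of the latter function at $(v_0,v_0)$ is
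  \begin{multline*}
    (A_0t_1+B_0t_2)(B_0t_1+A_0t_2)-B_0^2(t_1+t_2)^2\\
    =(A_0-B_0)\big(B_0t_1^2+(A_0+B_0)t_1t_2+B_0t_2^2\big).
  \end{multline*}
  By \eqref{AB}, this quadratic form is definite. Since $\sigma_0$ is small and $R$ is large, the phase in \eqref{T8} can be written as $Z'\Phi$, where
  \[
    Z'=|Z|R^{-3}h_1h_2|\mathbf h|=R^2S^{-18}h_1h_2|\mathbf h|,
  \]
  the derivatives of $\Phi$ are bounded, and $|\operatorname{grad}\Phi(\mathbf v)-\operatorname{grad}\Phi(\mathbf v')|\gg|\mathbf v-\mathbf v'|$ on $\mathcal V_3^2$.

  We apply Poisson summation in $v_1,v_2$. It produces a factor $R_1R_2$ and integrals of $\omega_2e(Z'\Phi-k_1R_1v_1-k_2R_2v_2)$. Each integral is $O(1/Z')$, since squaring it and integrating by parts gives the bound $\int_{\mathbb R^2}(1+Z'|\mathbf v|)^{-3}d\mathbf v\ll Z'^{-2}$ for its square. When $R|\mathbf k|$ exceeds a large multiple of $Z'$, the integral is $O((R|\mathbf k|)^{-3})$. Hence the inner sum in \eqref{T8} is
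  \[
    \ll Z'+\frac{R^2}{Z'}\ll\frac{R^2}{S^8}+\frac{S^{18}}{h_1h_2|\mathbf h|}.
  \]
  Thus $|T|^8\ll R^{16}S^{-8}+R^{14}S^8\log^2S$, and this is $\ll R^{16}S^{-8}$ because $S^{18}\le R^2$.
\end{proof}

\section{Sums involving the divisor function}\label{s4}

We turn to the values of $D$ that are too small for Lemma \ref{l2}. In the main case,
\begin{equation}\label{range}
  J\ge X^{1/20},\qquad D\le JX^{6\eps},
\end{equation}
we put $Q=[(J/D)^{1/2}X^{4\eps}]$. Since $J\le X^{4/35}$, we then have
\begin{equation}\label{Q}
  X^\eps\ll Q\le R^{2/3},\qquad Q^2R\asymp J^2X^{8\eps},\qquad Q^8R^2\le X^{3/4},\qquad X^\eps Q^4R^3\le Y.
\end{equation}
By the \emph{cutoff} of a bounded interval we mean the convolution on $\mathbb R$ of its characteristic function with $Q^4\psi_0(Q^4t)/\hat\psi_0(0)$. A cutoff $\chi$ takes values in $[0,1]$, has total variation at most $2$, and satisfies $\chi^{(l)}\ll Q^{4l}$.

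\begin{lemma}\label{l4}
  Assume \eqref{range}, and let $1\le|\ell|\le X^\eps Q^4$. For $k=1,2$, let $i_k=(j_k,d_k)$ be any index, let $\chi_k$ be a cutoff supported in $[-2Q,2Q]$, and put
  \[
    V_k(x)=\sum_{s_k}w_{i_k}(x)\chi_k\big(\phi_{i_k}'(x)-s_k\big)e\big(\phi_{i_k}(x)-s_kx\big),
  \]
  where $s_k$ runs over a coset of $\mathbb Z$ in $\mathbb R$. Then
  \[
    \iint\frac{V_1(x_1)\overline{V_2(x_2)}}{(x_1x_2)^{1/4}}\,e\Big(\frac{2\sqrt{x_1x_2}}\ell\Big)dx_1dx_2
    \ll RY^{1/2}\bigg(\Big(\frac Y{|\ell|R^5}\Big)^{1/18}\log X+\frac{Q^4}{|\ell|R}+X^{-1/4}\bigg).
  \]
\end{lemma}

\begin{proof}
  Put $R_k=j_kd_k$, $x_k=Xu_k/d_k$ and $s_k=-R_kv_k$. Then $\phi_{i_k}'(x_k)-s_k=R_k(g'(u_k)+v_k)$. As $Q\le R^{2/3}$, only the terms with $v_k\in\mathcal V_2$ contribute. Apart from a constant factor of size $Y^{3/2}$, the term $(v_1,v_2)$ is an integral in $u_1,u_2$ with phase
  \[
    j_1X\big(g(u_1)+v_1u_1\big)-j_2X\big(g(u_2)+v_2u_2\big)+Z\sqrt{u_1u_2},\qquad Z=\frac{2X}{\ell\sqrt{d_1d_2}}.
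  \]
  The derivatives of order $l$ of its amplitude are $\ll(Q^4R)^l$. We have $|Z|\asymp Y/|\ell|$ and $|Z|/F\asymp(|\ell|R)^{-1}$, and $|Z|\ge R^3$ by \eqref{Q}.

  After division by $F$, the phase is a small smooth perturbation of the phase with $Z=0$. The latter has a single stationary point, $u_k=\Omega(v_k)^2$, which is non-degenerate. So for $(v_1,v_2)\in\mathcal V_4^2$, the phase has exactly one stationary point $(u_1^*,u_2^*)$ in $[\frac12u_0,2u_0]^2$. This point is uniformly non-degenerate and depends smoothly on $v_1,v_2$ and $Z/F$. In particular,
  \begin{equation}\label{stat}
    u_k^*=\Omega(v_k)^2+O\big((|\ell|R)^{-1}\big).
  \end{equation}
  The derivative of the critical value with respect to $Z$ is $\sqrt{u_1^*u_2^*}$. Integrating from $0$ to $Z$, we find that the critical value has the form
  \[
    \Theta=\Theta_1(v_1)-\Theta_2(v_2)+Z\Xi(v_1,v_2),
  \]
  with $\Xi$ as in Lemma \ref{l3}.

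  Let $\xi^*$ be the value of $\frac12\log(x_2/x_1)$ at the stationary point; it is bounded. The equations for that point read
  \[
    \phi_{i_1}'(x_1)-s_1=-\ell^{-1}\exp(\xi^*),\qquad \phi_{i_2}'(x_2)-s_2=\ell^{-1}\exp(-\xi^*).
  \]
  The product of the two cutoffs there is thus $E(\xi^*)$, where
  \[
    E(\xi)=\chi_1\big(-\ell^{-1}\exp(\xi)\big)\chi_2\big(\ell^{-1}\exp(-\xi)\big).
  \]
  On bounded intervals $E'\ll Q^4/|\ell|$. Also, by \eqref{stat}, $\xi^*=\xi_0+O((|\ell|R)^{-1})$ with
  \[
    \xi_0=\log\Omega(v_2)-\log\Omega(v_1)+\tfrac12\log(d_1/d_2).
  \]

  We now apply the stationary phase expansion \cite[Theorem 7.7.5]{Ho}. Each successive term gains a factor $(Q^4R)^2/F\le X^{-1/4}$. Using \eqref{stat} in the leading term, we see that the integral equals
  \[
    F^{-1}\Big(a_1(v_1)a_2(v_2)E(\xi_0)e(\Theta)+O\big(Q^4(|\ell|R)^{-1}+X^{-1/4}\big)\Big)
  \]
  for certain bounded functions $a_1,a_2$. There are $O(R^2)$ pairs $(v_1,v_2)$, and $Y^{3/2}F^{-1}R^2=RY^{1/2}$, so the error terms are acceptable.

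  To treat the main terms, multiply $E$ by a fixed smooth function of compact support that equals $1$ on the range of $\xi_0$. The product has bounded variation and second derivative $\ll Q^8$. Its Fourier transform is therefore $\ll\min(1,|t|^{-1},Q^8t^{-2})$ and has $L^1$-norm $\ll\log X$. Fourier inversion separates the variables in $E(\xi_0)$ at this cost, and Lemma \ref{l3} completes the proof.
\end{proof}

\begin{lemma}\label{l5}
  If $D\le JX^{6\eps}$ and $k=1,2$, then $\sum_x\tau_k(x)W(x)\ll X^{1-3\eps}$.
\end{lemma}

\begin{proof}
  When $k=1$, Lemma \ref{l1} with $G=F$ gives the bound $X^\eps R(F^{1/2}+YF^{-1/4})\ll X^{9/10}$. So let $k=2$.

  Suppose first that $J<X^{1/20}$. Write $x=mm'$ with $m\le m'$, so that $m\ll Y^{1/2}$ and $m'\asymp M=Y/m$. By van der Corput's third-derivative test \cite[Theorem 5.11]{Ti} and partial summation, the sum over $m'$ is $\ll M^{1/2}F^{1/6}+MF^{-1/6}$ for each $i$ and $m$. Hence
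  \[
    \sum_x\tau(x)W(x)\ll R\big(Y^{3/4}F^{1/6}+YF^{-1/6}\log X\big)\ll X^{79/80+2\eps}.
  \]
  From now on we assume \eqref{range}.

  \smallskip
  \emph{Step 1: the dissection.} Consider the Farey dissection of $\mathbb R$ of order $Q$. The arc about a reduced fraction $r=a/q$ extends on each side to a distance between $(2qQ)^{-1}$ and $(qQ)^{-1}$. Translate this arc by $-r$ and cut it at $\pm2Q^{-4}$. Let $\chi_r^-,\chi_r^0,\chi_r^+$ be the cutoffs of the three pieces. Thus
  \begin{equation}\label{supp}
    \chi_r^\pm(\beta)=0\quad\text{unless}\quad Q^{-4}\le\pm\beta\le2(qQ)^{-1}.
  \end{equation}
  Below, $r$ runs over the Farey fractions in $[0,1)$. The functions $\chi_r^\pm(\alpha-s)$ and $\chi_r^0(\alpha-s)$, with $s\in r+\mathbb Z$, form a partition of unity with bounded overlap. Let $\chi^0(\alpha)$ be the sum of all the functions $\chi_r^0(\alpha-s)$, and put
  \begin{align*}
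    W^0(x)&=\sum_ib_iw_i(x)\chi^0(\phi_i'(x))e(\phi_i(x)),\\
    W_r^\pm(x)&=\sum_ib_i\sum_{s\in r+\mathbb Z}w_i(x)\chi_r^\pm(\phi_i'(x)-s)e(\phi_i(x)-sx).
  \end{align*}
  For integers $x$, we then have $W(x)=W^0(x)+\sum_\pm\sum_re(rx)W_r^\pm(x)$. We claim that
  \begin{equation}\label{ms}
    \sum_x|W^0(x)|^2\ll RYQ^{-2},\qquad \sum_r\int|W_r^\pm(x)|^2dx\ll RY.
  \end{equation}

  Expand the squares. In the second sum, the terms $i_1=i_2$ are trivially $\ll RY$ in total. In the first, the range of $\phi_i'$ meets the support of $\chi^0$ in $O(RQ^2)$ intervals of length $O(Q^{-4})$. Each of them corresponds to $O(Y/(RQ^4))$ integers $x$, so the terms $i_1=i_2$ contribute $\ll RYQ^{-2}$.

  When $i_1\ne i_2$, we use Lemma \ref{l1} with $G$ as in \eqref{G}; here $X^{1-6\eps}\le G\ll F$. For the two sums we take, respectively,
  \[
    a_k=w_{i_1}w_{i_2}\chi^0(\phi_{i_1}')\chi^0(\phi_{i_2}'),\qquad
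    a_k=w_{i_1}w_{i_2}\sum_r\sum_{s\in r+\mathbb Z}\chi_r^\pm(\phi_{i_1}'-s)\chi_r^\pm(\phi_{i_2}'-s+k).
  \]
  These are admissible, since $a_k^{(l)}\ll(Q^4R/Y)^l$ and $Q^4R\le X^{3/8}\le G^{1/2}$. The total contribution of the terms $i_1\ne i_2$ is therefore
  \[
    \ll X^{3\eps}R^2\big(F^{1/2}+YX^{-1/4}\big)\ll R^2YX^{-1/4+3\eps}\ll RYQ^{-2},
  \]
  because $Q^2R\le X^{8/35+8\eps}$. This proves \eqref{ms}.

  Our choice of $Q$ gives
  \begin{equation}\label{target}
    RY^2Q^{-2}\asymp X^{2-8\eps}.
  \end{equation}
  So \eqref{ms} and Cauchy's inequality yield $\sum_x\tau(x)W^0(x)\ll X^{1-3\eps}$. It remains to estimate
  \[
    \Sigma^\pm=\sum_r\sum_x\tau(x)e(rx)W_r^\pm(x).
  \]
  We treat $\Sigma^+$ and drop the superscript. The argument for $\Sigma^-$ is the same, with $y$ replaced by $-y$ below.

  \smallskip
  \emph{Step 2: Voronoi summation.} Let $a\bar a\equiv1\pmod q$ and let $\gamma_0$ be Euler's constant. Voronoi's formula \cite[\S4.5]{IK} states that
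  \begin{multline*}
    \sum_x\tau(x)e(rx)W_r(x)=\frac1q\int\Big(\log\frac x{q^2}+2\gamma_0\Big)W_r(x)\,dx\\
    +\frac1q\sum_{\nu\ge1}\tau(\nu)\int\bigg(4e\Big(\frac{\bar a\nu}q\Big)K_0\Big(\frac{4\pi\sqrt{\nu x}}q\Big)
    -2\pi e\Big(\frac{-\bar a\nu}q\Big)Y_0\Big(\frac{4\pi\sqrt{\nu x}}q\Big)\bigg)W_r(x)\,dx.
  \end{multline*}
  The terms with $K_0$ are negligible. For $t\ge1$, we have $Y_0(2\pi t)=t^{-1/2}\sum_\pm e(\pm t)H_\pm(t)$, where $H_\pm^{(l)}(t)\ll t^{-l}$ and $H_\pm(t)$ is a constant plus $O(1/t)$. Thus the remaining integrals have phases
  \[
    \phi_i(x)-sx-2y\sqrt x/q,\qquad y\in\{0,\pm\sqrt\nu\}.
  \]
  Let $C$ be a large constant, and suppose that a real number $y$ lies outside the interval
  \[
    \mathcal Y_q=\big[C^{-1}qQ^{-4}Y^{1/2},\ CQ^{-1}Y^{1/2}\big].
  \]
  By \eqref{supp}, the derivative of the phase is then $\gg\Lambda=Q^{-4}+|y|/(qY^{1/2})$ in absolute value. We apply \eqref{ibp} with $U=Y/(Q^4R)$. Since $Q^{-4}U\ge X^{1/4}$, the integral is $\ll_AX^{-A}(1+|y|)^{-A}$.

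  Only the terms with $y=\sqrt\nu\in\mathcal Y_q$ are left. In these we replace $H_-$ by its constant term. As $\sum_r|W_r(x)|\ll R$, the total error is
  \[
    \ll RY\cdot Q^{1/2}Y^{-3/4}\sum_{\nu\ll Y/Q^2}\tau(\nu)\nu^{-3/4}\ll X^\eps RY^{1/2}\ll X^{3/4}.
  \]
  Define
  \[
    U_r(y)=q^{-1/2}\int x^{-1/4}W_r(x)e(-2y\sqrt x/q)\,dx.
  \]
  Let $U_r^*$ be the product of $U_r$ with a smooth function that has bounded derivatives, equals $1$ on $\mathcal Y_q$, and is supported within distance $1$ of $\mathcal Y_q$. By the bound above, $U_r(y)-U_r^*(y)\ll_AX^{-A}(1+|y|)^{-A}$. We have shown that
  \[
    \Sigma\ll\bigg|\sum_{\nu\ll Y/Q^2}\tau(\nu)\nu^{-1/4}\sum_re(-\bar a\nu/q)U_r^*(\sqrt\nu)\bigg|+X^{3/4}.
  \]
  By Cauchy's inequality, $|\Sigma|^2\ll X^\eps YQ^{-2}\mathcal M+X^{3/2}$, where
  \[
    \mathcal M=\sum_{\nu\ge1}\nu^{-1/2}\bigg|\sum_re(-\bar a\nu/q)U_r^*(\sqrt\nu)\bigg|^2.
  \]
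  In view of \eqref{target}, it suffices to prove that $\mathcal M\ll RY$.

  \smallskip
  \emph{Step 3: the mean square.} Poisson summation and the substitution $\nu=y^2$ give
  \[
    \mathcal M=2\sum_{r_1,r_2}\ \sum_{\ell\equiv\bar a_2q_1-\bar a_1q_2\ (\mathrm{mod}\ q_1q_2)}\ \int_{\mathbb R}U_{r_1}^*(y)\overline{U_{r_2}^*(y)}\,e\Big(\frac{\ell y^2}{q_1q_2}\Big)dy.
  \]
  Put $q_0=\min(q_1,q_2)$. The $l$th derivative of the amplitude is $\ll X^2(Y^{1/2}/q_0)^l$. On its support, the derivative of the phase is $\gg|\ell|Q^{-4}Y^{1/2}/q_0$. By \eqref{ibp}, the terms with $|\ell|>X^\eps Q^4$ are negligible. In the other terms we replace $U_r^*$ by $U_r$, again with a negligible error.

  If $\ell=0$, then $r_1=r_2$. Plancherel's theorem in the variable $2\sqrt x/q$ shows that $\int|U_r|^2=\int|W_r|^2$. By \eqref{ms}, these terms contribute $\ll RY$.

  If $\ell\ne0$, we evaluate the Fresnel integral in $y$ and obtain
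  \[
    \frac{e(\frac18\operatorname{sgn}\ell)}{\sqrt{2|\ell|}}\iint\frac{W_{r_1}(x_1)\overline{W_{r_2}(x_2)}}{(x_1x_2)^{1/4}}\,
    e\Big(\frac{2\sqrt{x_1x_2}}\ell-\frac{q_2x_1}{q_1\ell}-\frac{q_1x_2}{q_2\ell}\Big)dx_1dx_2.
  \]
  The two linear terms in the phase can be absorbed by translating the cosets $r_k+\mathbb Z$ and the cutoffs $\chi_{r_k}$ by at most $Q$. Lemma \ref{l4} then applies to each of the $O(R^2)$ pairs $i_1,i_2$.

  A given $\ell$ arises from $O(Q^2)$ pairs $r_1,r_2$. Indeed, once $r_1$ is fixed, the congruence $q_2\equiv-a_1\ell\pmod{q_1}$ leaves at most $2Q/q_1$ values of $q_2$, and each of them determines $\bar a_2$ modulo $q_2$. Hence the terms with $\ell\ne0$ contribute
  \begin{align*}
    &\ll Q^2R^3Y^{1/2}\sum_{1\le\ell\le X^\eps Q^4}\ell^{-1/2}\bigg(\Big(\frac Y{\ell R^5}\Big)^{1/18}\log X+\frac{Q^4}{\ell R}+X^{-1/4}\bigg)\\
    &\ll RY\cdot\frac{X^\eps Q^4R^2}{Y^{1/2}}\bigg(\Big(\frac Y{Q^4R^5}\Big)^{1/18}+\frac{Q^2}R+X^{-1/4}\bigg)\\
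    &\ll RYX^{O(\eps)}\Big(\big(J^{65}D^5X^{-8}\big)^{1/18}+J^4X^{-1/2}+J^4D^{1/2}X^{-3/4}\Big).
  \end{align*}
  Since $D\le JX^{6\eps}$, $J\le X^{\theta+\eps}$ and $70\theta<8$, this is $\ll RY$.
\end{proof}

\section{Proof of Theorem \ref{th1}: conclusion}\label{s5}

We first prove \eqref{key}. Let $P$ be the product of the primes less than $z$. Write the restriction of the M\"obius function to the divisors of $P$ as $\mu_1+\mu_2$, where $\mu_1$ is supported on $[1,z^{1/2})$ and $\mu_2$ on $[z^{1/2},\infty)$. Since $\rho\tau=\rho*\rho$, we have
\[
  \rho=\mu_1*\tau_1+\mu_2*\tau_1,\qquad \rho\tau=(\mu_1*\mu_1)*\tau_2+\mu_2*(2\mu_1+\mu_2)*\tau_2.
\]
The functions $\mu_1$ and $\mu_1*\mu_1$ are bounded by $\tau$ and supported on $[1,z)$. We split their support into ranges $d\sim D$ and use Lemma \ref{l2} or Lemma \ref{l5}, according to the size of $D$. The absolute values in \eqref{key} are absorbed into the coefficients $b_i$. Thus the first term of each identity contributes $\ll X^{1-2\eps}$.

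Each of the other terms has the form $\mu_2*\alpha$ with $\alpha(x)\ll x^{\eps/4}$. Let $\mathcal D$ be the set of $d\mid P$ with $d/P^-(d)<z^{1/2}\le d$. Every $d\in\mathcal D$ is less than $z$: this is clear if $d$ is prime, and otherwise $P^-(d)\le d/P^-(d)<z^{1/2}$. Multiplying the prime factors of $m$ in decreasing order until the product reaches $z^{1/2}$, we see that
\[
  \mu_2(m)=\sum_{\substack{dm'=m,\ d\in\mathcal D\\ P^+(m')<P^-(d)}}\mu(d)\mu(m').
\]
The characteristic function of the condition $P^+(m')<P^-(d)$ is
\[
  \int_0^1e\big(tP^-(d)\big)e\big(-tP^+(m')\big)\sum_{1\le h\le z}e(-ht)\,dt,
\]
so the variables can be separated at the cost of a factor $\log X$. Since $z^{1/2}=X^{3/25}>JX^{6\eps}$, Lemma \ref{l2} applies to all the resulting ranges $d\sim D$. These terms therefore also contribute $\ll X^{1-2\eps}$. This proves \eqref{key}, and with it \eqref{lower}.

It remains to prove \eqref{upper}. Its left side is at most $\sum_pa(p)$, where
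\[
  a(x)=w(x/X)\Psi_\delta(f(x))\Psi_{2\eta}(x^c)\ge0.
\]
Let $d\le X^{1/10}$ and $Y=X/d$. We expand $\sum_xa(dx)$ by means of \eqref{Psi}. The Fourier coefficients have bounded $\ell^1$-norm, and up to a negligible error only the phases
\[
  \psi(x)=h(dx)^c+jf(dx),\qquad |h|\le X^\eps,\quad |j|\le X^{\theta+\eps},
\]
occur. By \eqref{lam}, $|x\psi'''-(c-2)\psi''|\asymp|j|XY^{-2}$. Also $|h|X^cY^{-2}\ll|\psi''|+|j|XY^{-2}$. So for $(h,j)\ne(0,0)$, the conditions \eqref{hyp} hold with $G=|h|X^c+|j|X$. Here $X\le G\le Y^{3/2}$, and Lemma \ref{l1} gives
\[
  \sum_xa(dx)=2\eta\delta\,\hat\psi_0(0)^2\hat w(0)\frac Xd+O_\eta\big(X^{3/4+\eps}\big).
\]
Selberg's upper bound sieve \cite[Chapter 6]{IK} with level $X^{1/10}$ now yields
\[
  \sum_pa(p)\ll\frac{\eta\delta X}{\log X}+O_\eta\big(X^{17/20+2\eps}\big).
\]
As $\delta X\ge X^{31/35}$, this implies \eqref{upper}. Theorem \ref{th1} is proved.

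\section{Proof of Theorem \ref{th2}}

We have established \eqref{lower} for every $c\in(1,\frac54)$, every $\theta\in(0,\frac4{35})$ and all large real $X$. Each term of the sum in \eqref{lower} is at most $1$, and it vanishes unless $p<X$ and $\|f(p)\|<\delta$. The theorem follows.

\end{document}
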